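\documentclass[11pt,letterpaper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bT}{{}^{b}T}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A short proof of Gotay's theorem in $b$-symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $b$-Gotay theorem of Geudens and Zambon,
including their normal form around $b$-coisotropic submanifolds. The
normalizing map is obtained by following the kernel of one explicit closed
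$b$-two-form. The proof needs no Lagrangian complement, no tubular
neighborhood with prescribed $b$-derivative, and no relative Poincar\'e lemma.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A symplectic form is determined near a coisotropic submanifold by its pullback
to that submanifold, and every closed two-form of constant rank arises as such
a pullback. This is Gotay's theorem \cite{Gotay}, which contains Weinstein's
Lagrangian neighborhood theorem \cite{Weinstein}.

A \emph{$b$-symplectic} form, in the sense of Guillemin-Miranda-Pires
\cite{GMP}, is a symplectic form with a logarithmic pole along a hypersurface
$Z$. Geudens-Zambon \cite{GZ} proved that Gotay's theorem remains true for
these forms, provided that the coisotropic submanifold is transverse to $Z$.
Such submanifolds are called \emph{$b$-coisotropic}. The Lagrangian case is due
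to Kirchhoff-Lukat \cite[Theorem 5.18]{KL}. The purpose of this note is to give
a simpler proof of the theorem of Geudens-Zambon.

\bigskip
\textbf{Main result.}
Let $\omega_C$ be a closed $b$-two-form of constant rank on a $b$-manifold $C$,
with kernel $E\subset\bT C$. A complement $G$ to $E$ determines a tautological
$b$-one-form $\theta$ on the total space of $\pi\colon E^*\to C$, and one sets
$\Omega_G:=\pi^*\omega_C-d\theta$. We prove the following statement, which is
\cite[Theorem 2.13, Propositions 2.14 and 2.15]{GZ}.

\begin{thmnonumber}
Near the zero section of $E^*$, the form $\Omega_G$ is $b$-symplectic, and the
zero section is a $b$-coisotropic embedding of $(C,\omega_C)$. Every
$b$-coisotropic embedding of $(C,\omega_C)$ in a $b$-symplectic manifold
$(M,Z,\omega)$ is isomorphic to this one near $C$, by a $b$-symplectomorphism
that is the identity on $C$.
\end{thmnonumber}

The argument, given in Section \ref{sec:gotay}, is as follows. Take any tubular
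neighborhood of $C$ compatible with $Z$, and use $\omega$ to identify the
normal bundle with $E^*$. Near $C\times\RR\subset E^*\times\RR$, consider the
closed form
\[
\Theta:=h^*\omega-d\big((1-t)\theta\big),\qquad\text{where } h(\xi,t):=t\xi .
\]
It restricts to $\Omega_G$ on the slice $t=0$ and to $\omega$ on the slice
$t=1$. On each slice, non-degeneracy along $C$ depends only on how the form
pairs $E$ with the fibers of $E^*$. The two summands of $\Theta$ contribute $t$
and $1-t$ times the duality pairing, so every slice is $b$-symplectic near $C$.
The kernel of $\Theta$ is therefore a line field transverse to the slices, and
following it from $t=0$ to $t=1$ carries $\Omega_G$ to $\omega$.

\bigskip
The proof in \cite{GZ}, modeled on \cite{Gotay}, first arranges that $\omega$
and $\Omega_G$ agree on all of $\bT M|_C$. This takes a Lagrangian complement
to $E$ in $G^\omega$, a tubular neighborhood with prescribed $b$-derivative,
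and several lemmas for computing $b$-derivatives. A relative $b$-Poincar\'e
lemma then supplies a primitive for the difference of the two forms, to which
a relative $b$-Moser argument is applied. In the proof given here the forms are
never made to agree along $C$, and no primitive of their difference is needed.
What remains is an arbitrary compatible tubular neighborhood, one lemma of
linear algebra (which also gives existence), and one flow.

Later treatments use more machinery, mostly in return for more generality.
Lin-Loizides-Sjamaar-Song \cite[Theorem 4.4.1]{LLSS} extend the theorem to
symplectic Lie algebroids. They deduce it from a Darboux-Moser-Weinstein
theorem, whose proof uses Lie algebroid homotopies built from Euler-like
sections. Smilde \cite[\S 3.1]{Smilde} treats the Lagrangian case by means of
the splitting theorem for Lie algebroids, a relative Poincar\'e lemma and a
Moser lemma. The Poisson version of Geudens \cite{Geudens} uses sprays and dual
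pairs, and its regularity assumption excludes Lagrangian $b$-submanifolds that
meet $Z$. For ordinary symplectic forms, see \cite{Schiavone} for another proof
of existence, and \cite{zoo} for a recent account based on Moser's trick and
the relative Poincar\'e lemma. Meinrenken \cite[\S 4.1]{Meinrenken} proves
Weinstein's theorem by a scaling argument, using the homotopy primitive of
$\omega$ and the linearization theorem for Euler-like vector fields.

The ingredients of our proof are classical. The model goes back to Gotay (see
also Oh-Park \cite{OP}), and its $b$-version is taken from \cite{GZ}. Following
the kernel of a closed two-form on a cylinder is the autonomous form of the
deformation method of Moser \cite{Moser} and Weinstein \cite{Weinstein}, and
$h$ is the homotopy behind the usual Poincar\'e lemma. Lemma \ref{lem:linear}
is standard, and we claim no novelty for using such a criterion to keep a path
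of forms non-degenerate; compare the path of model forms in
\cite[\S 2.4]{LLSS} and the groupoid version of Gotay's theorem in \cite{FM}.
Our contribution is the choice of the form $\Theta$, which we have not seen
used for this purpose.

Section \ref{sec:background} contains all the $b$-geometry that we need. Beyond
calculus on manifolds, the only result used without proof is the ordinary
tubular neighborhood theorem.

\section{Background on $b$-geometry}\label{sec:background}

This section fixes notation, following \cite{Melrose,GMP}, and recalls why
tubular neighborhoods can be chosen compatibly with a hypersurface.
Submanifolds are embedded. No compactness or orientability is assumed.

\subsection{$b$-manifolds and $b$-maps}

A \emph{$b$-manifold} $(M,Z)$ is a manifold with a hypersurface $Z$, which is
closed as a subset and may be empty. Vector fields tangent to $Z$ are called
\emph{$b$-vector fields}. They are the sections of a vector bundle $\bT M$,
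which has the frame $x_1\partial_{x_1},\partial_{x_2},\dots,\partial_{x_n}$ in
any chart where $Z=\{x_1=0\}$. The dual frame of $\bT^*M$ is
$dx_1/x_1,dx_2,\dots,dx_n$, and sections of $\wedge^k(\bT^*M)$ are called
\emph{$b$-forms}. The de Rham differential of $M\setminus Z$ extends to them.

A smooth map $f\colon(M,Z)\to(M',Z')$ is a \emph{$b$-map} if $f\pitchfork Z'$
and $f^{-1}(Z')=Z$. In charts as above one then has $f^*x_1'=gx_1$ with $g$
nowhere zero, so that $f^*(dx'_1/x'_1)=dx_1/x_1+dg/g$. Hence $b$-forms pull
back under $f$, and dually there is a map $f_*\colon\bT M\to\bT M'$. We write
$d$, $f^*$ and $f_*$ without a superscript $b$. The rules of Cartan calculus
hold for $b$-forms, because they hold on the dense set $M\setminus Z$.

A diffeomorphism that maps $Z$ onto $Z'$ is a \emph{$b$-diffeomorphism}. The
local flow of a $b$-vector field consists of such maps.

\subsection{$b$-submanifolds and vector bundles}

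A \emph{$b$-submanifold} is a submanifold $C\subset M$ with $C\pitchfork Z$. It
is a $b$-manifold with hypersurface $Z_C:=C\cap Z$. Around each point of $Z_C$
there is a chart with $Z=\{x_1=0\}$ and $C=\{x_{m+1}=\dots=x_n=0\}$, which
exhibits $\bT C$ as a subbundle of $\bT M|_C$.

If $N$ is a vector bundle over a $b$-manifold $(C,Z_C)$, we equip its total
space with the hypersurface $N|_{Z_C}$. Vertical vector fields are then
$b$-vector fields. In a local trivialization with fiber coordinates $y_a$, a
frame of $\bT C$ together with the $\partial_{y_a}$ is a frame of $\bT N$. At
points $p$ of the zero section we therefore have
\begin{equation}\label{eq:split}
\bT_pN=\bT_pC\oplus N_p .
\end{equation}
Here $v\in N_p$ stands for the value in $\bT_pN$ of any vertical vector field
extending $v$, namely $\sum_a y_a(v)\,\partial_{y_a}$. This description does
not involve the trivialization, so \eqref{eq:split} is respected by
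isomorphisms of vector bundles over $C$.

\begin{lemma}\label{lem:tube}
For every $b$-submanifold $C\subset(M,Z)$ there are a vector bundle $N\to C$
and a $b$-diffeomorphism between open neighborhoods of $C$ in $N$ and in $M$
that is the identity on $C$.
\end{lemma}

\begin{proof}
Choose a splitting of $TM|_C\to TM|_C/TC$ whose image $N$ lies in $TZ$ over
$Z_C$. Choose also a connection $\nabla$ on $TM$ such that $\nabla_XY$ is
tangent to $Z$ whenever $X$ and $Y$ are. In adapted charts the coordinate
splitting and the flat connection have these properties. Both conditions are
convex, so partitions of unity yield global choices.

The ordinary tubular neighborhood theorem \cite[Ch.~IV, \S 5]{Lang} says that
the exponential map of a connection, restricted to a complement $N$ of $TC$, is
a diffeomorphism from an open neighborhood $U\subset N$ of the zero section
onto an open neighborhood of $C$. (If $C$ is not closed, apply it in an open
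subset of $M$ in which $C$ is closed.)

Geodesics that start tangent to $Z$ stay in $Z$. So the closed hypersurface
$Z':=U\cap\exp^{-1}(Z)$ of $U$ contains $U\cap N|_{Z_C}$, which is open in $Z'$
because it has the same dimension. Thus $Z'\setminus N|_{Z_C}$ is closed in
$U$, and it misses $C$. Removing it from $U$ makes $\exp$ a
$b$-diffeomorphism.
\end{proof}

\section{$b$-coisotropic submanifolds and the $b$-Gotay theorem}
\label{sec:gotay}

We first reduce non-degeneracy and coisotropicity to a condition on a single
linear map. We then apply this criterion to the model and to the form $\Theta$,
obtaining the two halves of Theorem \ref{thm:gotay}.

\subsection{$b$-coisotropic embeddings}

A closed $b$-two-form is \emph{$b$-presymplectic} if its rank is constant, and
\emph{$b$-symplectic} if it is non-degenerate.

\begin{defi}
Let $(M,Z,\omega)$ be $b$-symplectic. A $b$-submanifold $C$ is
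\emph{$b$-coisotropic} if $(\bT C)^\omega\subset\bT C$. A \emph{$b$-coisotropic
embedding} of a $b$-presymplectic manifold $(C,Z_C,\omega_C)$ is a $b$-map
$i\colon C\to M$ that embeds $C$ as a $b$-coisotropic submanifold and satisfies
$i^*\omega=\omega_C$.
\end{defi}

In \cite{GZ} the $b$-submanifold $C$ is instead required to be coisotropic for
the Poisson structure associated with $\omega$. This is equivalent: each
condition holds on a closed subset of $C$, and the two agree on the dense
subset $C\setminus Z$.

\begin{lemma}\label{lem:linear}
Let $\sigma$ be a skew-symmetric bilinear form on a finite-dimensional vector
space $W\oplus V$, and let $K:=W\cap W^\sigma$ be the kernel of $\sigma|_W$.
The map
\[
\kappa_\sigma\colon V\to K^*,\qquad \kappa_\sigma(v)(e):=\sigma(e,v),
\]
is an isomorphism if and only if $\sigma$ is non-degenerate and
$W^\sigma\subset W$.
\end{lemma}

\begin{proof}
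Suppose that $\kappa_\sigma$ is an isomorphism. If $w+v\in W^\sigma$, then
$0=\sigma(e,w+v)=\kappa_\sigma(v)(e)$ for all $e\in K$, so $v=0$. Hence
$W^\sigma\subset W$. A vector in $\ker\sigma$ therefore lies in $K$. It is
annihilated by $\kappa_\sigma(V)=K^*$, so it is zero.

Conversely, if $\sigma$ is non-degenerate and $W^\sigma\subset W$, then
$K=W^\sigma$. Hence $\dim K=\dim V$ and
$\ker\kappa_\sigma=V\cap K^\sigma=V\cap W=0$.
\end{proof}

We will apply the lemma to the decomposition \eqref{eq:split}, for
$b$-two-forms $\sigma$ that pull back to $\omega_C$ on the zero section. Then
$\kappa_\sigma$ is a vector bundle map $N\to(\ker\omega_C)^*$.

\subsection{The $b$-Gotay theorem}

\begin{thm}[Geudens-Zambon]\label{thm:gotay}
Let $(C,Z_C,\omega_C)$ be a $b$-presymplectic manifold.
\begin{itemize}
\item[a)] There is a $b$-coisotropic embedding of $C$ in a $b$-symplectic
manifold.
\item[b)] For any two such embeddings $i_0$ and $i_1$, there is a
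$b$-symplectomorphism $\tau$ between tubular neighborhoods of their images with
$\tau\circ i_0=i_1$.
\end{itemize}
\end{thm}

We begin with the model. Put $E:=\ker\omega_C$ and fix any splitting
$\bT C=E\oplus G$. Let $\pi\colon E^*\to C$ be the projection, and let
$j\colon E^*\to\bT^*C$ be extension by zero on $G$. Define $b$-forms on $E^*$
by
\begin{equation}\label{eq:model}
\theta_\xi:=j(\xi)\circ\pi_*\quad(\xi\in E^*),\qquad\qquad
\Omega_G:=\pi^*\omega_C-d\theta .
\end{equation}
Since $\theta$ is the pullback under $j$ of the tautological $b$-one-form on
$\bT^*C$, the form $\Omega_G$ is exactly the model
$\pi^*\omega_C+j^*\omega_{can}$ of \cite{GZ}.

If $\xi^1,\dots,\xi^k$ is a local frame of $E^*$ with fiber coordinates
$y_1,\dots,y_k$, then $\theta=\sum_a y_a\,\pi^*(j\xi^a)$. At a point $p$ of the
zero section the $y_a$ vanish, so $-d\theta=\sum_a\pi^*(j\xi^a)\wedge dy_a$
there. For $u,u'\in\bT_pC$, $e\in E_p$ and $\xi\in E_p^*$, this gives
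\begin{equation}\label{eq:theta}
\theta_p=0,\qquad d\theta(u,u')=0,\qquad -d\theta(e,\xi)=\xi(e).
\end{equation}

\begin{proof}[Proof of item a) of Theorem \ref{thm:gotay}]
The form $\Omega_G$ is closed. By \eqref{eq:theta}, it pulls back to $\omega_C$
on the zero section and has $\kappa_{\Omega_G}=\Id_{E^*}$. By Lemma
\ref{lem:linear} it is non-degenerate along $C$, hence near $C$, and $C$ is
$b$-coisotropic.
\end{proof}

Item b) will follow from the normal form.

\begin{prop}\label{prop:normal}
Let $i\colon(C,Z_C,\omega_C)\to(M,Z,\omega)$ be a $b$-coisotropic embedding.
There is a $b$-diffeomorphism $\varphi$ from an open neighborhood of $C$ in
$E^*$ onto an open neighborhood of $i(C)$ in $M$ such that $\varphi|_C=i$ and
$\varphi^*\omega=\Omega_G$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tube} we may assume that $M$ is an open subset of a vector
bundle $N\to C$ and that $i$ is the zero section. By Lemma \ref{lem:linear},
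$\kappa_\omega\colon N\to E^*$ is an isomorphism of vector bundles. We use it
to identify $N$ with $E^*$, so that
\begin{equation}\label{eq:pairing}
\omega(e,\xi)=\xi(e)\qquad\text{for all } p\in C,\ e\in E_p,\ \xi\in E^*_p .
\end{equation}

Equip $E^*\times\RR$ with the hypersurface $E^*|_{Z_C}\times\RR$, and write $t$
for the last coordinate. The map $h\colon E^*\times\RR\to E^*$,
$h(\xi,t)=t\xi$, reads $(x,y,t)\mapsto(x,ty)$ in a local trivialization. It
leaves the base coordinates unchanged, so it is a $b$-map. On the open
neighborhood $h^{-1}(M)$ of $C\times\RR$, define the closed $b$-two-form
\begin{equation}\label{eq:Theta}
\Theta:=h^*\omega-d\big((1-t)\theta\big)
=h^*\omega-(1-t)\,d\theta+dt\wedge\theta .
\end{equation}
Let $\Theta_t$ be its pullback to the slice at height $t$. Since
$h(\cdot,0)=i\circ\pi$ and $h(\cdot,1)=\Id$, we have
\[
\Theta_0=\Omega_G,\qquad\Theta_1=\omega .
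\]

\begin{claim*}
At every point $(p,t)\in C\times\RR$, we have $\iota_{\partial_t}\Theta=0$, and
$\Theta_t$ is non-degenerate.
\end{claim*}

Indeed, $h^*dy_a=t\,dy_a+y_a\,dt$, and $y_a(p)=0$. So at $(p,t)$ the map $h_*$
is the identity on $\bT_pC$, multiplies $E_p^*$ by $t$, and sends $\partial_t$
to zero. As $\theta_p=0$, the first assertion follows from \eqref{eq:Theta}.
Moreover, \eqref{eq:theta} and \eqref{eq:pairing} show that $\Theta_t$
restricts to $\omega_C$ on $\bT_pC$, and that
\[
\Theta_t(e,\xi)=\omega(e,t\xi)-(1-t)\,d\theta(e,\xi)
=t\,\xi(e)+(1-t)\,\xi(e)=\xi(e).
\]
Thus $\kappa_{\Theta_t}=\Id_{E^*}$, and Lemma \ref{lem:linear} gives the second
assertion. \hfill$\bigtriangleup$

\medskip
We now work on the open set where $\Theta$ is non-degenerate on the subbundle
$\ker dt$ of $\bT(E^*\times\RR)$. By the claim, this set contains $C\times\RR$.
On it there is a unique section $Y$ of $\ker dt$ such that, for
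$X:=\partial_t+Y$, the $b$-one-form $\iota_X\Theta$ vanishes on $\ker dt$. It
also vanishes on $X$, by skew-symmetry. Hence $\iota_X\Theta=0$, and
\[
\pounds_X\Theta=d\iota_X\Theta+\iota_Xd\Theta=0 .
\]
The time-one flow $\Phi$ of the $b$-vector field $X$ is therefore a
$b$-diffeomorphism between open sets that preserves $\Theta$. It raises $t$ by
one, because $dt(X)=1$.

By the claim, $X=\partial_t$ along $C\times\RR$. So for each $p\in C$, the
point $(p,0)$ lies in the domain of $\Phi$, and $\Phi(p,0)=(p,1)$. The formula
$\Phi(\xi,0)=(\varphi(\xi),1)$ thus defines a $b$-diffeomorphism $\varphi$
between open neighborhoods of $C$. It fixes $C$ pointwise, and
\[
\varphi^*\omega=\varphi^*\Theta_1=\Theta_0=\Omega_G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of item b) of Theorem \ref{thm:gotay}]
Apply Proposition \ref{prop:normal} to $i_0$ and $i_1$, with the same $G$.
Restrict the resulting maps $\varphi_0$ and $\varphi_1$ to an open disk bundle
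in $E^*$, of variable radius, on which both are defined. Then take
$\tau:=\varphi_1\circ\varphi_0^{-1}$.
\end{proof}

\begin{remark}
In the language of Moser's method, we replaced the segment
$t\omega+(1-t)\Omega_G$ by the path $\Theta_t=m_t^*\omega-(1-t)\,d\theta$,
where $m_t$ is fiberwise multiplication by $t$. For the segment, a primitive of
the velocity has to be produced by a Poincar\'e lemma. The forms $\Theta_t$ are
by construction the slices of a closed form, so this step does not arise.
\end{remark}

We end with an example in which $\omega$ and $\Omega_G$ differ at every point
of $C$.

\begin{ex}
Let $C=\RR^2$, $Z_C=\{x_1=0\}$ and $\omega_C=0$, so that $G=0$ and
$\theta=y_1\,dx_1/x_1+y_2\,dx_2$. The $b$-symplectic form
$\omega=-d\theta+dy_1\wedge dy_2$ satisfies \eqref{eq:pairing}. Since
$h^*\theta=t\theta$, we find
\[
\Theta=-d\theta+d(ty_1)\wedge d(ty_2),\qquad
X=\partial_t+t\,(y_2\,x_1\partial_{x_1}-y_1\partial_{x_2}).
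\]
Integrating $X$ gives
$\varphi(x_1,x_2,y_1,y_2)=(x_1e^{y_2/2},\,x_2-y_1/2,\,y_1,\,y_2)$, and
substitution confirms that $\varphi^*\omega=-d\theta$.
\end{ex}

\end{document}
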